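\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{\bf\Large Steady-state convergence of multiclass queueing networks with SBP service policies under second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braverman, Dai and Miyazawa proved heavy-traffic convergence of the stationary distributions of multiclass queueing networks under static-buffer-priority (SBP) disciplines. They assumed $2+\delta$ moments, stability, state space collapse and a ``tight'' reflection matrix. We show that second moments suffice and that the means converge as well. We also replace the tight-matrix condition by a strictly weaker one: all fluid paths of the limiting reflecting Brownian motion tend to the origin. Stability and state space collapse then follow from one further fluid condition.

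With at most three stations, convergence holds if and only if the reflecting Brownian motion has a stationary distribution. With four stations this equivalence is false. The counterexample also shows that the converse of the Dupuis--Williams stability theorem fails in dimension four.
\end{abstract}

\section{Introduction}

In this paper, we prove that the scaled stationary queue lengths of a multiclass queueing network under a static-buffer-priority (SBP) discipline converge in heavy traffic, in distribution and in mean, when the inter-arrival and service times have only finite variances. The limit is the stationary distribution of a semimartingale reflecting Brownian motion (SRBM). The main result is Theorem~\ref{thm:main}, which strengthens Theorem 5.1 of Braverman, Dai and Miyazawa \cite{BDM}. We begin with the background and then list the contributions.

Process limits for multiclass networks rest on the work of Bramson \cite{B98} and Williams \cite{W98b}. They do not by themselves give convergence of stationary distributions. For generalized Jackson networks, that was proved by Gamarnik and Zeevi \cite{GZ}, and under second moments by Budhiraja and Lee \cite{BL}. For multiclass networks, Gurvich \cite{G} and Ye and Yao \cite{YY} proved it under conditions on fluid models, for classes of disciplines that contain SBP. They need higher moments; as noted in \cite{BDM}, the result of \cite{YY} asks for the seventh.

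For SBP disciplines, \cite{BDM} used the basic adjoint relationship to lower this requirement to $2+\delta$ moments, and asked whether second moments are enough. That theorem assumes stability, steady-state state space collapse (SSC), and an algebraic condition on the reflection matrix called tightness. Cao, Dai and Zhang \cite{CDZ} derive SSC from a fluid condition. Dai, Ji and Miyazawa \cite{DJM} showed that tightness holds for last-buffer-first-served (LBFS) reentrant lines but can fail for first-buffer-first-served (FBFS) lines, and they left the FBFS case open.

Our contributions are as follows.
\begin{itemize}
\item Second moments suffice. More generally, $q+1$ moments give convergence of $q$th moments, for each $q\ge1$. This order cannot be lowered even for one queue \cite{KW}.
\item Tightness is replaced by the fluid condition of Dupuis and Williams \cite{DW}, which we show it implies (Lemma~\ref{lem:tight}). Under the same moments, stability and SSC follow once the critical fluid model is also uniformly attracting (Theorem~\ref{thm:fluid}). This covers FBFS and LBFS lines.
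\item Ideally, one would assume only that the SRBM is positive recurrent. This is enough for at most three stations (Corollary~\ref{cor:three}), and it is not enough for four (Theorem~\ref{thm:counter}). The SRBM in the counterexample is positive recurrent and has a periodic fluid path. Thus the converse of the theorem of \cite{DW}, which holds in dimension three \cite{BDH} and fails from dimension six on \cite{B11}, already fails in dimension four.
\item Tightness does not imply stability (Proposition~\ref{pro:LK}). This answers the question in the abstract of \cite{BDM}.
\end{itemize}
We treat SBP disciplines only, and we do not obtain a necessary and sufficient condition for four or more stations.

The central step of the proof is a recursion for stationary tail probabilities across dyadic scales. It needs no moment bound on residual service times, which was the obstacle identified in Appendix B of \cite{BDM}. The compactness arguments that feed the recursion follow \cite{B98}, and the use of two fluid models follows \cite{G,YY}. The counterexample starts from the spiralling paths of Bernard and El Kharroubi \cite{BE} and divides a turn into stages as in \cite{BDH}. That noise can defeat a bad fluid path was shown, by a different mechanism, in \cite{B11}.

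Sections~\ref{sec:net} and \ref{sec:srbm} describe the networks and the SRBM. Section~\ref{sec:main} states the results. The three theorems are proved in Sections~\ref{sec:proof}, \ref{sec:fluid} and \ref{sec:four}. Two shorter proofs are in the appendices.

\section{Multiclass queueing networks}\label{sec:net}

We use the model of \cite[Section 3]{BDM}. Throughout, $|\cdot|$ is the $\ell^1$ norm, $\|f\|_u=\sup_{t\le u}|f(t)|$, $e$ is a vector of ones and $e_k$ is a unit vector. The positive constants $c,C$ may change from line to line.

\paragraph{Network description.}
There are $J$ single-server stations and a finite set $\mathcal K$ of classes. A class $k\in\mathcal E\subset\mathcal K$ has external inter-arrival times $T_{e,k}(i)/\lambda_k$, and $\lambda_k=0$ for $k\notin\mathcal E$. Class $k$ has service times $m_kT_{s,k}(i)$ and routing vectors $\Phi^{(k)}(i)$ with mean $p_k=P^Te_k$, where the routing matrix $P$ has spectral radius less than one. These sequences are i.i.d.\ and mutually independent. The variables $T$ are positive with mean one.

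Each station ranks its classes strictly and serves them preemptive-resume. Let $H(k)$ consist of $k$ and the classes above it at its station, and let $k+$ be the class immediately above $k$. The set $\mathcal L$ of lowest classes is identified with $\{1,\dots,J\}$, and $\mathcal H=\mathcal K\setminus\mathcal L$. Subscripts $L$ and $H$ denote the corresponding blocks. Put
\[
\alpha=(I-P^T)^{-1}\lambda,\qquad \beta_k=1-\sum_{\ell\in H(k)}\alpha_\ell m_\ell,\qquad A=(I-P^T)\diag(m)^{-1}(I-B),
\]
where $B_{k\ell}=1(\ell=k+)$. For $j\in\mathcal L$, $\beta_j$ is one minus the load of station $j$.

The Markov state consists of the vector $Z(t)$ of job counts and the residual inter-arrival and service times. For an empty class, the residual is the service time of its next job. We number the primitive sequences from the first draw after time zero, so they are independent of the initial state.

\paragraph{Network equations.}
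Let $E_k(t)$ count external arrivals, let $D_k(t)$ count service completions, and let $S_k(t)$ be the time spent serving class $k$. Put $Y_k(t)=t-\sum_{\ell\in H(k)}S_\ell(t)$ and
\[
\xi(t)=E(t)-\lambda t-\sum_k(e_k-p_k)\Big(D_k(t)-\frac{S_k(t)}{m_k}\Big)+\sum_k\sum_{i\le D_k(t)}\big(\Phi^{(k)}(i)-p_k\big).
\]
With the convention $Y_{k+}(t)=t$ for a highest class, $S_k=Y_{k+}-Y_k$, and
\begin{align}
&Z(t)=Z(0)+\xi(t)+A\,(Y(t)-\beta t)\ge0,\label{eq:n1}\\
&Y(0)=0,\quad Y_k\text{ and }Y_{k+}-Y_k\text{ are nondecreasing},\label{eq:n2}\\
&\textstyle\int_0^\infty Z_\ell\,dY_k=0,\qquad \ell\in H(k).\label{eq:n3}
\end{align}
In particular, each $Y_k$ is $1$-Lipschitz. A \emph{fluid solution} is a solution $(z,y)$ of \eqref{eq:n1}--\eqref{eq:n3} with $\xi=0$. Fluid solutions exist from every initial state. They are preserved by time shifts, concatenation, locally uniform limits and the scaling $z\mapsto z(N\cdot)/N$.

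When $A_H$ is invertible, put $\Pi=(I,\,-A_{LH}A_H^{-1})$ and $R=A_L-A_{LH}A_H^{-1}A_{HL}$. Multiplying \eqref{eq:n1} by $\Pi$ gives
\begin{equation}\label{eq:low}
\begin{split}
Z_L(t)&=Z_L(0)+\chi(t)+R\,(Y_L(t)-\beta_Lt),\\
\chi(t)&=\Pi\xi(t)+A_{LH}A_H^{-1}(Z_H(t)-Z_H(0)).
\end{split}
\end{equation}
Let $Q_{ij}\ge0$ be the mean total work that a job in the lowest class of station $j$ still requires from station $i$. Then $Q$ is the $L$ block of $A^{-1}$. Hence $A_H$ is invertible if and only if $Q$ is, and then $R=Q^{-1}$ \cite[Section 4.1]{DJM}.

\section{The SRBM and its fluid paths}\label{sec:srbm}

Let $R$ be a completely-$\cS$ matrix: each principal submatrix maps some positive vector to a positive vector. A pair $(z,y)$ solves the \emph{Skorokhod problem} for a c\`adl\`ag path $x$ if $z=x+Ry\ge0$, $y$ is continuous and nondecreasing from $0$, and $\int z_j\,dy_j=0$ for all $j$. Solutions exist for continuous $x$ with $x(0)\ge0$ \cite{BE}. On every time interval they satisfy the oscillation inequality \cite[Theorem 5.1]{W98a}
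\begin{equation}\label{eq:osc}
\Osc(z)+\Osc(y)\le C\Osc(x).
\end{equation}
Moving $(R'-R)y$ into the input shows that one constant serves for all $R'$ near $R$. This gives the following \emph{compactness property}. If the matrices converge to $R$ and the inputs converge uniformly on $[0,t]$ to a continuous $x$, then a subsequence of the solutions converges uniformly to a solution for $x$.

Let $b>0$ and let $\Gamma$ be positive definite. An SRBM with data $(R,b,\Gamma)$ solves the Skorokhod problem for $Z(0)+X(t)-Rbt$. Here $X$ is a driftless Brownian motion with covariance $\Gamma$, and is a martingale in a filtration to which the solution is adapted. The SRBM exists, is unique in law for each initial distribution, and is a Feller strong Markov process \cite{TW,W98a}. It spends no time on the boundary. It is \emph{positive recurrent} if each neighborhood of the origin has finite mean hitting time from every state. A \emph{fluid path} is a solution for the input $z(0)-Rbt$.

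\begin{definition}
The pair $(R,b)$ is \emph{attracting} if every fluid path tends to $0$.
\end{definition}

In that case the SRBM is positive recurrent and has a unique stationary distribution \cite{DW}. By the standard compactness and scaling argument \cite{S}, there is then also $t_0\ge1$ such that every fluid path vanishes for $t\ge t_0|z(0)|$.

The pair $(R,b)$ is \emph{tight} \cite{BDM} if the following system has only the solution with all entries equal to $1$. The unknowns $x_F,x_F^{(j)}\in[0,1]$ are nonincreasing in $F\subset\{1,\dots,J\}$, and
\begin{equation}\label{eq:tight}
x_\emptyset=x_\emptyset^{(j)}=1,\qquad x_F^{(j)}=x^{(j)}_{F\setminus\{j\}},\qquad \sum_jR_{ij}b_j\big(x_F^{(j)}-x_F\big)=0\quad(i\in F).
\end{equation}

\begin{lemma}\label{lem:tight}
If $R$ is invertible and completely-$\cS$ and $(R,b)$ is tight, then $(R,b)$ is attracting.
\end{lemma}

The proof is in Appendix~\ref{app:tight}.

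\section{Heavy traffic assumptions and the main results}\label{sec:main}

Consider networks indexed by a sequence $r\downarrow0$. They share $P$, $\mathcal E$, the priorities and the unit-mean variables. Parameters without a superscript refer to the limit. Fix a real number $q\ge1$; the basic case is $q=1$.

\begin{assumption}\label{a:mom}
All $T_{e,k}$ and $T_{s,k}$ have finite moments of order $q+1$.
\end{assumption}

\begin{assumption}\label{a:ht}
$\lambda^{(r)}\to\lambda$, $m^{(r)}\to m>0$ and $\beta_L^{(r)}/r\to b>0$. Moreover $\alpha>0$, and $\lambda_k>0$ for $k\in\mathcal E$.
\end{assumption}

\begin{assumption}\label{a:stab}
Each network has a stationary distribution.
\end{assumption}

Let $Z^{(r)}$ be the vector of job counts under any one of these distributions.

\begin{assumption}\label{a:ssc}
For each $\varepsilon>0$, $\ r^{q-1}\E\big[|Z_H^{(r)}|^q;\ |Z_H^{(r)}|>\varepsilon/r\big]\to0$.
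\end{assumption}

Define $\Gamma=\Pi\Gamma_0\Pi^T$, where
\[
\Gamma_0=\sum_{k\in\mathcal E}\lambda_k\Var(T_{e,k})e_ke_k^T+\sum_k\alpha_k\big[\diag(p_k)-p_kp_k^T+\Var(T_{s,k})(e_k-p_k)(e_k-p_k)^T\big].
\]
In the notation of \cite{BDM}, $\Gamma=2\Sigma$.

\begin{assumption}\label{a:R}
$A_H$ is invertible, $R$ is completely-$\cS$, and $\Gamma$ is positive definite.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{a:mom}--\ref{a:R} hold.
\begin{enumerate}
\item[(a)] Let $(R,b)$ be attracting, and let $Z_L^*$ have the stationary distribution of the SRBM with data $(R,b,\Gamma)$. Then
\begin{equation}\label{eq:conv}
\E f(rZ^{(r)})\to\E f(Z^*_L,0_H)
\end{equation}
for every continuous $f$ with $|f(z)|\le C(1+|z|^q)$. In particular, $rZ^{(r)}\Rightarrow(Z_L^*,0_H)$ and the means converge.
\item[(b)] If this SRBM has no stationary distribution, then $r|Z^{(r)}|\to\infty$ in probability.
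\end{enumerate}
\end{theorem}

For $q=1$, Assumption~\ref{a:ssc} follows from the uniform integrability assumed in \cite{BDM}. By Lemma~\ref{lem:tight}, part (a) therefore contains Theorem 5.1 of that paper. It also proves that theorem under its conjectured Assumption 5.1b of finite second moments.

The next result supplies Assumptions~\ref{a:stab} and \ref{a:ssc}. The \emph{critical} fluid model is the one with the limit parameters, for which $\beta_L=0$. We call it \emph{uniformly attracting} if
\[
\omega(t):=\sup\{|z_H(s)|:\ s\ge t,\ z\text{ is a critical fluid solution},\ |z(0)|\le1\}\to0
\]
as $t\to\infty$. This follows from the uniform convergence condition of \cite{B98,BD}.

\begin{theorem}\label{thm:fluid}
Suppose that Assumptions~\ref{a:mom}, \ref{a:ht} and \ref{a:R} hold and that the critical fluid model is uniformly attracting. There is $r_0>0$ with the following properties.
\begin{enumerate}
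\item[(a)] The variables $|Z_H^{(r)}|^q$ are uniformly integrable over $r\le r_0$ and over all stationary distributions. In particular, Assumption~\ref{a:stab} implies Assumption~\ref{a:ssc}.
\item[(b)] If $(R,b)$ is attracting, then the fluid model of the $r$th network is stable for $r\le r_0$. If, in addition, the inter-arrival times are unbounded and spread out in the sense of \cite{D95}, then these networks are positive Harris recurrent and \eqref{eq:conv} holds.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lines}
Consider FBFS or LBFS reentrant lines that satisfy Assumptions~\ref{a:mom} and \ref{a:ht}, with unbounded and spread-out inter-arrival times. If $\Gamma$ is positive definite, then \eqref{eq:conv} holds.
\end{corollary}

\begin{proof}
Both critical fluid models are uniformly attracting \cite{BD}. For LBFS, $R$ is well defined, completely-$\cS$ and tight \cite{DJM}, so Lemma~\ref{lem:tight} applies.

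For FBFS, order the stations by their last visits. Then $Q$ is lower triangular with positive diagonal. So is $R$, which is therefore completely-$\cS$. Once the coordinates $z_1,\dots,z_{j-1}$ of a fluid path stay at zero, $\dot y_i=b_i$ for $i<j$, and $z_j$ decreases at rate $R_{jj}b_j$ while it is positive. By induction, $(R,b)$ is attracting. Now apply Theorem~\ref{thm:fluid}.
\end{proof}

Since some FBFS lines are not tight \cite{DJM}, attraction is strictly weaker than tightness. The next two results show when it can be weakened further, to the necessary condition in Theorem~\ref{thm:main}(b).

\begin{corollary}\label{cor:three}
Let $J\le3$ and suppose that Assumptions~\ref{a:mom}--\ref{a:R} hold. If the SRBM has a stationary distribution, then \eqref{eq:conv} holds. Otherwise $r|Z^{(r)}|\to\infty$ in probability.
\end{corollary}

The proof is in Appendix~\ref{app:three}.

\begin{theorem}\label{thm:counter}
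There is a sequence of four-station networks, with Poisson arrivals and exponential service times, with the following properties. Assumptions~\ref{a:mom}--\ref{a:R} hold, and the critical fluid model is uniformly attracting. The SRBM is positive recurrent and has a stationary distribution. Nevertheless, $r|Z^{(r)}|\to\infty$ in probability.
\end{theorem}

The parameters of this sequence converge as in Assumption~\ref{a:ht}. We do not claim that they can be taken affine in $r$, as they are in \cite{BDM}.

Finally, no condition on $(R,b)$ alone can give Assumption~\ref{a:stab}.

\begin{proposition}\label{pro:LK}
There is a sequence of two-station networks satisfying Assumptions~\ref{a:mom}, \ref{a:ht} and \ref{a:R}, with $(R,b)$ tight, none of which has a stationary distribution.
\end{proposition}

\begin{proof}
Start from the Lu--Kumar line \cite{LK}. Jobs arrive at rate $1$ and visit classes $1,2,3,4$ in turn. Station 1 ranks class $4$ above class $1$, and station 2 ranks class $2$ above class $3$. Take $m_1=m_3=0.1$ and $m_2=m_4=0.6$. Add at each station a lowest class whose jobs arrive at rate $0.3-r$, have mean service time $1$, and then leave. All distributions are exponential. Then $Q=R=I$, which is tight by (4.a) of \cite{BDM}, and the stated assumptions hold.

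We use the virtual station argument of \cite{DV}. Class 2 gains a job only when $z_4=0$, and class 4 only when $z_2=0$. So the set $\{z_2z_4=0\}$ is closed, and it is reachable from every state. A stationary distribution would be carried by this set. But flow balance would give $\Prob(Z_2>0)=\Prob(Z_4>0)=0.6$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $r$ is small and each network starts from its stationary distribution. We drop the superscript from the processes. Constants depend neither on $r$ nor on the stationary distribution. Fix an integer $n>q$, and put
\[
G(x)=\sum_T\E[T;\,T>x],
\]
where the sum is over the variables $T_{e,k}$ and $T_{s,k}$. Finite variances give $G(x)=o(1/x)$.

\subsection{Outline of the proof}

Step 1 bounds the two parts of the perturbation $\chi$ in \eqref{eq:low}. Step 2 shows that a state of size $N$ is halved in time $t_0N/r$ unless $\chi$ is of order $N$. Stationarity turns this into a recursion for the tail of $|Z_L|$. Step 3 shows that every vague limit is invariant for the SRBM.

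\subsection{Bounds on the perturbation (Step 1)}

Define
\[
M(t)=\sum_{k\in\mathcal E}\sum_{i\le E_k(t)}(1-T_{e,k}(i))e_k+\sum_k\sum_{i\le D_k(t)}\big[\Phi^{(k)}(i)-p_k+(T_{s,k}(i)-1)(e_k-p_k)\big].
\]
Each summand is centered and independent of the history before it is drawn. Hence $M$ is a martingale, as in the decomposition of \cite{DM}. Wald's identity gives $\E|M(t)|^2\le C(1+t)$.

The next two lemmas use only Assumptions~\ref{a:mom}--\ref{a:stab}.

\begin{lemma}\label{lem:noise}
For $1\le a\le u$,
\begin{equation}\label{eq:noise}
\Prob(\|\xi\|_u>a)\le C\big[(u/a)\,G(ca)+(u/a^2)^n\big].
\end{equation}
For fixed $u$, $\ r\|\xi-M\|_{u/r^2}\to0$ in probability.
\end{lemma}

\begin{proof}
Regard each arrival or service sequence as a clock with mean $m$, residual $V(t)$, event count $D(t)$ and running time $S(t)$. For arrivals, $S(t)=t$. Then
\begin{equation}\label{eq:clock}
D(t)-S(t)/m=\sum_{i\le D(t)}(1-T(i))+(V(t)-V(0))/m.
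\end{equation}
So $\xi-M$ is a linear combination of the last terms, with bounded coefficients. Treating $D(t)=0$ and $D(t)\ge1$ separately, we get
\begin{equation}\label{eq:res}
\|V-V(0)\|_u\le V(0)\wedge S(u)+m\max_{i\le D(u)}T(i).
\end{equation}

The time in $[0,t]$ during which the clock runs with $V>x$ is at most
\[
V(0)+\sum_{i\le D(t)}mT(i)1(mT(i)>x).
\]
Also $\limsup D(t)/t\le1/m$. Divide by $t$ and use the strong law, Fatou's lemma and stationarity. This shows that the clock is running with $V>x$ with probability at most $G(x/m)$. If $V(0)\wedge S(u)>2x$, then the clock is in this condition for at least $x$ units of time in $[0,u]$. By Markov's inequality,
\begin{equation}\label{eq:first}
\Prob\big(V(0)\wedge S(u)>2x\big)\le(u/x)\,G(x/m).
\end{equation}

Next, let $W_i$ be a centered random walk with step $W_1$ of variance $v$. Then
\begin{equation}\label{eq:HJ}
\Prob\Big(\max_{i\le i_0}|W_i|>2nx\Big)\le i_0\Prob(|W_1|>x)+(i_0v/x^2)^n.
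\end{equation}
This is Hoffmann-J{\o}rgensen's argument. If no step exceeds $x$, the walk must make $n$ successive displacements larger than $x$. By Kolmogorov's inequality, each has conditional probability at most $i_0v/x^2$.

Take $i_0=\lceil(2+1/m)u\rceil$ and $x=ca$ with $c$ small. We may assume $x\ge2$, since \eqref{eq:noise} is otherwise trivial for large $C$. Apply \eqref{eq:HJ} to the sums of $1-T(i)$ and to the coordinates of the routing sums. The exceptional events in \eqref{eq:first} and \eqref{eq:HJ} have total probability bounded as in \eqref{eq:noise}. Outside them, $m\sum_{i\le i_0}T(i)>u$, so $D(u)\le i_0$. Also $T(i)\le1+4nx$ for $i\le i_0$. Thus \eqref{eq:clock} and \eqref{eq:res} give $\|\xi\|_u\le Cx\le a$.

For the second claim, use \eqref{eq:res} and \eqref{eq:first} with horizon $u/r^2$ and $x=\varepsilon/r$. The bound in \eqref{eq:first} tends to $0$ because $G(x)=o(1/x)$. The maximum of $O(r^{-2})$ i.i.d.\ variables with finite variance is $o(1/r)$ in probability.
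\end{proof}

\begin{lemma}\label{lem:sup}
For $4\le a\le u$,
\[
\Prob(\|Z_H\|_u>a)\le C(u/a)\big[\Prob(|Z_H(0)|>a/2)+G(ca)+a^{-n}\big].
\]
\end{lemma}

\begin{proof}
There is $c_1\in(0,1]$ such that $|A^{(r)}(Y(t)-\beta^{(r)}t)|\le a/4$ for $t\le c_1a$. So $\|Z_H\|_{c_1a}>a$ forces $|Z_H(0)|>a/2$ or $\|\xi\|_a>a/4$. Apply \eqref{eq:noise}, cover $[0,u]$ by $\lceil u/(c_1a)\rceil$ intervals of length $c_1a$, and use stationarity.
\end{proof}

\subsection{Tail recursion (Step 2)}

\begin{lemma}\label{lem:L}
Let $(R,b)$ be attracting. There are $\delta\in(0,1)$ and $r_0>0$ such that, for $r\le r_0$ and $N>0$, every solution of \eqref{eq:n1}--\eqref{eq:n3} for the $r$th network satisfies
\[
|Z_L(0)|\le N,\quad \|\chi\|_{t_0N/r}\le\delta N\quad\Longrightarrow\quad|Z_L(t_0N/r)|\le N/2.
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $r\to0$ and $\delta\to0$. By \eqref{eq:low}, the paths $Z_L(Nt/r)/N$ solve Skorokhod problems with matrices $R^{(r)}\to R$. Along a subsequence, their inputs converge uniformly on $[0,t_0]$ to $z(0)-Rbt$, where $|z(0)|\le1$. The compactness property gives a fluid path with $|z(t_0)|\ge1/2$. This contradicts the choice of $t_0$.
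\end{proof}

\begin{lemma}\label{lem:iter}
Let $W\ge0$ be a finite random variable such that $\Prob(W>N/2)\le\Prob(W>N)+g(N)$ for all $N\ge a$, where $a>0$ and $g\ge0$. Then
\[
\E[W^q;\,W>a]\le2q\int_a^\infty N^{q-1}g(N)\,dN.
\]
\end{lemma}

\begin{proof}
Iteration gives $\Prob(W>N/2)\le\sum_{i\ge0}g(2^iN)$. Multiply by $qN^{q-1}$ and integrate over $N\ge a$. The left side becomes $\E[((2W)^q-a^q)^+]$, which is at least $\E[W^q;W>a]$. On the right, use $\sum_i2^{-iq}\le2$.
\end{proof}

Let $(R,b)$ be attracting. By stationarity and Lemma~\ref{lem:L},
\[
\Prob(|Z^{(r)}_L|>N/2)\le\Prob(|Z^{(r)}_L|>N)+\Prob(\|\chi\|_{t_0N/r}>\delta N).
\]
We have $\|\chi\|_u\le C(\|\xi\|_u+\|Z_H\|_u)$. So for $N\ge1/r$, Lemmas~\ref{lem:noise} and \ref{lem:sup} bound the last probability by
\[
C\big[r^{-1}\Prob(|Z_H^{(r)}|>cN)+r^{-1}G(cN)+(rN)^{-n}\big].
\]
Lemma~\ref{lem:iter} with $a=x/r$ now gives, for $x\ge1$,
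\begin{equation}\label{eq:UI}
\begin{split}
\E\big[|rZ_L^{(r)}|^q;\,|rZ_L^{(r)}|>x\big]\le C\Big\{&r^{q-1}\E\big[|Z_H^{(r)}|^q;\,|Z_H^{(r)}|>cx/r\big]\\
&+r^{q-1}\sum_T\E[T^{q+1};\,T>cx/r]+x^{q-n}\Big\}.
\end{split}
\end{equation}
The first two terms vanish as $r\to0$. Hence the laws of $rZ_L^{(r)}$ are tight, and $|rZ_L^{(r)}|^q$ is uniformly integrable as $r\to0$.

\subsection{Limit points (Step 3)}

Let $(P_t)$ be the semigroup of the SRBM. The next lemma does not assume attraction.

\begin{lemma}\label{lem:vague}
Every vague limit point $\nu$ of the laws of $rZ_L^{(r)}$ satisfies $\nu P_t=\nu$ for all $t$.
\end{lemma}

\begin{proof}
Work along a subsequence converging to $\nu\ne0$. Put
\[
(\hat Z,\hat Y,\hat M)(t)=r\,(Z_L,Y_L,M)(t/r^2).
\]
Take a continuous, compactly supported $g$ with $0\le g\le1$ and $\nu(g)>0$. Reweight the probability by $g(\hat Z(0))/\E g(\hat Z(0))$. This density is bounded and depends only on the initial state. So it preserves convergence in probability, the law of the primitive sequences and the martingale property of $M$. Under the new measure, the law of $\hat Z(0)$ converges weakly to $g\nu/\nu(g)$.

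Assumption~\ref{a:ssc} gives $\Prob(|Z_H^{(r)}|>\varepsilon/r)=o(r)$. By Lemma~\ref{lem:sup}, $r\|Z_H\|_{u/r^2}\to0$ in probability. With Lemma~\ref{lem:noise}, equation \eqref{eq:low} becomes
\[
\hat Z(t)=\hat Z(0)+\Pi^{(r)}\hat M(t)+R^{(r)}\big(\hat Y(t)-t\beta_L^{(r)}/r\big)+o(1),
\]
locally uniformly in probability.

By Doob's inequality, $\hat M$ is bounded in probability on compact intervals. By \eqref{eq:osc}, so is $\hat Z$. Since $A$ is invertible, \eqref{eq:n1} gives $r^2Y(t/r^2)\to\beta t$, and so $r^2S_k(t/r^2)\to\alpha_km_kt$. By \eqref{eq:clock} and the estimates following it, $r^2D_k(t/r^2)\to\alpha_kt$ and $r^2E_k(t/r^2)\to\lambda_kt$. Donsker's theorem and a random time change show that $\Pi^{(r)}\hat M$ converges to a Brownian motion $X$ with covariance $\Gamma$.

By \eqref{eq:osc}, the triples $(\hat Z,\hat Y,\Pi^{(r)}\hat M)$ are tight with continuous limits. Each limit solves the Skorokhod problem that defines the SRBM. Since $\hat M(t)$ is bounded in $L^2$, $X$ is a martingale in the filtration of the limit triple. So $\hat Z$ converges to the SRBM with initial law $g\nu/\nu(g)$.

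Let $f\ge0$ be continuous with compact support. Under the original measure, stationarity gives
\[
\nu(f)=\lim\E f(\hat Z(t))\ge\lim\E\big[g(\hat Z(0))f(\hat Z(t))\big]=\nu(g\,P_tf).
\]
Letting $g\uparrow1$ gives $\nu\ge\nu P_t$. The two measures have the same finite mass, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (b), Lemma~\ref{lem:vague} shows that every vague limit point is zero.

In case (a), \eqref{eq:UI} shows that every limit point is a probability measure. By Lemma~\ref{lem:vague}, it is the unique stationary distribution of the SRBM. Assumption~\ref{a:ssc} gives $\E|rZ_H^{(r)}|^q\to0$. Together with \eqref{eq:UI}, this proves \eqref{eq:conv}.
\end{proof}

\section{Stability and state space collapse}\label{sec:fluid}

Uniform attraction measures $z_H$ against the whole initial state. The next lemma removes the dependence on the lowest classes.

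\begin{lemma}\label{lem:H}
Under the hypotheses of Theorem~\ref{thm:fluid}, there are $t_1\ge1$, $\delta\in(0,1)$ and $r_0>0$ such that, for $r\le r_0$ and $N>0$, every solution of \eqref{eq:n1}--\eqref{eq:n3} for the $r$th network satisfies
\[
|Z_H(0)|\le N,\quad\|\xi\|_{t_1N}\le\delta N\quad\Longrightarrow\quad|Z_H(t_1N)|\le N/2.
\]
\end{lemma}

\begin{proof}
We first consider critical fluid solutions with $|z(0)|\le1$. We claim that $\sup_t|z_H(t)|\to0$ uniformly as $z_H(0)\to0$. If not, compactness and $\omega(t)\to0$ give a solution with $z_H(0)=0$ and $z_H(s)\neq0$ for some $s$. The constant path at $z(0)$ is also a solution, with $y(t)=\beta t$. Following it for time $t$ before starting $z$ shows that $|z_H(s)|\le\omega(t)$ for every $t$, a contradiction.

By this claim, \eqref{eq:low} and \eqref{eq:osc}, there is $\varepsilon>0$ such that, for every $a>0$,
\begin{equation}\label{eq:stay}
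|z(0)|\le a,\quad|z_H(0)|\le\varepsilon a\quad\Longrightarrow\quad\sup_t|z(t)-z(0)|\le a/(4J).
\end{equation}

Now let $|z_H(0)|\le1$, with $z_L(0)$ arbitrary. Put $N_1=1+1/\varepsilon$ and $a=2JN_1$. From each lowest-class coordinate that starts above $N_1$, subtract the constant that makes it start at $N_1$. The new path is a fluid solution until a lowered coordinate reaches zero, and it can be continued as one from then on. By \eqref{eq:stay}, the lowered coordinates stay above $N_1/2$, so that time never comes. Hence $|z_H(t)|\le a\,\omega(t/a)$ for all $t$. Choose $t_1\ge1$ such that this bound is at most $1/4$ at $t_1$.

Finally, suppose there are counterexamples to the lemma with $r\to0$ and $\delta\to0$. Rescale so that $N=1$. On $[0,t_1]$, each coordinate moves by at most a constant $C$. We may therefore lower the lowest-class coordinates to start at most at $C+1$ without affecting \eqref{eq:n3}. Since $Y$ is Lipschitz, a subsequence converges to a critical fluid solution with $|z_H(0)|\le1$ and $|z_H(t_1)|\ge1/2$. This contradicts the choice of $t_1$.
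\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
(a) Stationarity, Lemma~\ref{lem:H} and \eqref{eq:noise} give, for $N\ge1/\delta$,
\[
\Prob(|Z_H^{(r)}|>N/2)\le\Prob(|Z_H^{(r)}|>N)+C\big[G(cN)+N^{-n}\big].
\]
By Lemma~\ref{lem:iter},
\[
\E\big[|Z_H^{(r)}|^q;\,|Z_H^{(r)}|>a\big]\le C\Big(\sum_T\E[T^{q+1};\,T>ca]+a^{q-n}\Big).
\]
The right side is free of $r$ and tends to $0$ as $a\to\infty$.

(b) Let $z$ be a fluid solution of the $r$th network, and let $N>|z_H(0)|$. Applying Lemma~\ref{lem:H} successively with $N,N/2,N/4,\dots$ gives $z_H(2t_1N)=0$. Thus $z_H$ vanishes from time $2t_1|z_H(0)|$ on. After that time $\chi$ is constant, and the same iteration of Lemma~\ref{lem:L} shows that $z$ vanishes from time $C|z(0)|/r$ on. So the fluid model is stable. Under the stated conditions on the inter-arrival times, fluid stability implies positive Harris recurrence \cite{D95,B08}. Part (a) and Theorem~\ref{thm:main} then give \eqref{eq:conv}.
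\end{proof}

\section{A four-station, sixteen-class queueing network}\label{sec:four}

This section proves Theorem~\ref{thm:counter}. The SRBM has a family of periodic fluid paths, on which its fourth coordinate is zero. During a turn of size $x$, noise makes that coordinate of order $\sqrt x$, and this changes the size of the next turn. The mean change is negative for the limit data, but positive after an arbitrarily small perturbation.

\subsection{Network description}

Let $\theta=(-1,-1,-1,0)^T$. For small $\varepsilon,\eta\ge0$, put $w=\delta(0,2,1)^T$, $\sigma=(\varepsilon,0,1)^T$ and
\[
\bar R=\begin{pmatrix}1&5-\eta&-3\\-3&1&5-\eta\\5-\eta&-3&1\end{pmatrix},\qquad
R=\begin{pmatrix}\bar R+w\sigma^T&-w\\-\sigma^T&1\end{pmatrix}.
\]
At $\eta=0$, the principal minors of $\bar R$ are $1$, $16$ and $144$. Fix $\delta\in(0,1/100]$ so small that $R$ is a $\mathcal P$-matrix, meaning that its principal minors are positive, at $\varepsilon=\eta=0$. We have
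\[
Q:=R^{-1}=\begin{pmatrix}\bar R^{-1}&\bar R^{-1}w\\ \sigma^T\bar R^{-1}&1+\sigma^T\bar R^{-1}w\end{pmatrix},\qquad
\bar R^{-1}\big|_{\eta=0}=\frac1{36}\begin{pmatrix}4&1&7\\7&4&1\\1&7&4\end{pmatrix}.
\]
So for small $\varepsilon,\eta$, both $R$ and $Q$ are $\mathcal P$-matrices, hence completely-$\cS$, and $Q$ has positive entries.

Let $\lambda_j=\Lambda^j$ for $j=1,\dots,4$, with $\Lambda$ large, and let $d_i=1/(Q\lambda)_i$. The network $\mathcal N(\varepsilon,\eta,r)$ has classes $(i,j)$, $1\le i,j\le4$, and class $(i,j)$ is served at station $i$.
\begin{itemize}
\item Class $(j,j)$ is lowest at station $j$. It has Poisson arrivals of rate $\lambda_j+r\theta_j$ and mean service time $d_jQ_{jj}$.
\item After that service, a job joins one of the three classes $(i,j)$, $i\ne j$, chosen uniformly. It is served there with mean $3d_iQ_{ij}$ and leaves.
\end{itemize}
Service times are exponential. The higher classes at each station are ranked in any fixed way.

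The work matrix of this network is $\diag(d)Q$, and $\beta_L^{(r)}=rb$ with $b=-\diag(d)Q\theta>0$. Hence the SRBM has drift $\theta$ and reflection matrix $R\diag(d)^{-1}$. Positive column factors only rescale the regulators, so we work with $R$. The covariance $\Gamma$ dominates $\diag(\lambda)$ and is positive definite.

\begin{lemma}\label{lem:real}
For a suitable $\Lambda$ and all small $\varepsilon,\eta$, the critical fluid model is uniformly attracting.
\end{lemma}

\begin{proof}
Put $v_i=3\sum_{j\ne i}Q_{ij}z_{(i,j)}$, and let $x_j$ be the departure rate of class $(j,j)$. At a point of differentiability, let $U=\{i:v_i>0\}$ and $F=\{i:v_i=0,\ z_{(i,i)}>0\}$. There are three cases.
\begin{itemize}
\item For $i\in U$, we have $x_i=0$ and $\dot v_i=(Q(x-\lambda))_i$.
\item For $i\in F$, the server is fully busy and $\dot v_i=0$, so $(Q(x-\lambda))_i=0$.
\item For the remaining $i$, we have $x_i=\lambda_i$.
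\end{itemize}
Hence $\dot v_U=-\tilde Q\lambda_U$, where $\tilde Q=Q_{UU}-Q_{UF}Q_{FF}^{-1}Q_{FU}$. The diagonal entries of $\tilde Q$ are ratios of principal minors of $Q$, so they are positive. If $U\ne\emptyset$ and $j=\max U$, then
\[
\frac d{dt}\,\lambda\cdot v=-\lambda_U^T\tilde Q\lambda_U\le-c\Lambda^{2j}+C\Lambda^{2j-1}\le-1
\]
for large $\Lambda$, uniformly in small $\varepsilon,\eta$. So $z_H(t)=0$ for $t\ge\lambda\cdot v(0)$.
\end{proof}

\subsection{Fluid paths}

Indices of the first three coordinates are taken modulo $3$. Put $\zeta=(1/2,1/2,0,0)^T$.

\begin{lemma}\label{lem:paths}
If $\eta>0$, every fluid path for $(R,\theta)$ tends to $0$. If $\eta=0$, every fluid path meets the ray $\{\kappa\zeta:\kappa\ge0\}$ by time $C|z(0)|$. In that case the fluid path $\phi$ from $\zeta$ is unique. It moves linearly through $e_2,e_3,e_1,\zeta$ at times $1/8,3/8,5/8,3/4$, and is periodic.
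\end{lemma}

\begin{proof}
The coordinate $z_4=z_4(0)-\varepsilon y_1-y_3+y_4$ cannot increase. Since $Qz\ge0$, we have $y_3(t)\ge ct-C|z(0)|$. So $z_4$ vanishes from time $C|z(0)|$ on.

After that, $\bar z=(z_1,z_2,z_3)$ satisfies $\dot{\bar z}=-e+\bar R\dot y$, where $y$ now stands for the first three regulators. In the interior, the velocity is $-e$. If only $z_j$ is zero, then $\dot y_j=1$, $\dot z_{j+1}=-4$ and $\dot z_{j-1}=4-\eta$. If exactly $z_j$ and $z_{j+1}$ are zero at a point of differentiability, then
\[
\dot y_j+(5-\eta)\dot y_{j+1}=1,\qquad -3\dot y_j+\dot y_{j+1}=1,
\]
which has no nonnegative solution.

Hence $e\cdot\bar z$ decreases at rate at least $\eta$ while $\bar z\ne0$. If $\eta=0$, the path reaches the boundary and cannot leave it. It then stays at $0$ or runs at constant speed around a triangle $\{e\cdot\bar z=\kappa\}$.
\end{proof}

\subsection{One turn of the SRBM}

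Let $\eta=0$, fix a small $\varepsilon\ge0$, and let $\Gamma$ be any positive definite matrix. Write $Z(t)=z+X(t)+\theta t+RY(t)$. For $z\in\R^4$, now put $\bar z=(z_1,z_2,z_3)^T+wz_4$. Then
\begin{equation}\label{eq:bar}
\bar Z(t)=\bar z+\bar X(t)-et+\bar R\,(Y_1,Y_2,Y_3)^T(t).
\end{equation}
The vectors $u_j=e-3e_j\in\R^3$ satisfy $u_j\cdot e=0$ and $u_j\cdot\bar Re_j=0$. Define the size $x(z)=u_3\cdot\bar z$, so that $x(\zeta)=1$, and the set
\[
\mathcal C=\{z\in\R_+^4:\ x(z)\ge x_0,\ |z-x(z)\zeta|\le\gamma x(z)\}.
\]

Start from $z\in\mathcal C$ and write $x=x(z)$. Put $\tau_0=0$. For $j=1,2,3$, let $\tau_j$ be the first zero of $Z_j$ after $\tau_{j-1}$. Let $\tau_4$ be the first time after $\tau_3$ at which $Z_1\le Z_2$. Cap all these times at $x$, and put $x'=x(Z(\tau_4))$. Call the turn \emph{successful} if
\[
\min_{t\le\tau_4}|Z(t)|\ge x/2,\qquad|x'-x|\le x^{3/5},\qquad|Z(\tau_4)-x'\zeta|\le\gamma x'.
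\]

\begin{lemma}\label{lem:turn}
There are $\gamma,x_0,c>0$ such that, for $z\in\mathcal C$, the turn fails with probability $O(x^{-10})$, and
\[
\E_z[x'-x;\ \text{success}]\ \begin{cases}\le-c\sqrt x,&\varepsilon=0,\\ \ge c\sqrt x,&\varepsilon>0.\end{cases}
\]
\end{lemma}

\begin{proof}
The symbol $o(\cdot)$ refers to $x\to\infty$ and $z/x\to\zeta$. Constants in $O(\cdot)$ are uniform for large $x$ and $z/x$ near $\zeta$. Put $h=x^{1/10}$ and
\[
\Omega_x=\big\{|X(t)-X(s)|\le h^{1/2}(1+\sqrt{t-s})\ \text{ for all }s\le t\le x\big\}.
\]
Gaussian tail bounds give $\Prob(\Omega_x^c)=O(x^{-10})$. Until we take expectations, we work on $\Omega_x$. There $\|X\|_x=O(x^{11/20})$, and $|X(t)-X(s)|\le c(t-s)+O(h)$ for any fixed $c>0$.

By compactness and Lemma~\ref{lem:paths}, $Z(xt)/x$ and its regulator converge uniformly on $[0,1]$ to $\phi$ and its regulator. Therefore
\begin{equation}\label{eq:times}
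(\tau_1,\tau_2,\tau_3,\tau_4)/x\to(1/8,\,3/8,\,5/8,\,3/4).
\end{equation}
Call $[\tau_j,\tau_{j+1}]$ stage $j$, for $j=0,1,2,3$. In stage $j$, $Y_{j+1}$ is constant. This holds by definition for $j\le2$, and because $Z_1\ge x/4$ for $j=3$. In stage $0$, $Y_2$ is also constant, because $Z_2\ge x/4$.

The entries of $R$ satisfy $1\le R_{jj}\le1.02$, $R_{j,j+1}\ge5$ and $R_{j,j-1}<0$. The first three entries of its fourth column lie in $[-0.02,0]$. So for $s\le t$ in stage $j$,
\begin{equation}\label{eq:key}
Z_j(t)\le Z_j(s)+R_{jj}\big(Y_j(t)-Y_j(s)\big)-(t-s)/2+O(h).
\end{equation}
We derive three estimates.

(i) \emph{$Z_j=O(h)$ throughout stage $j$ for $j\ge1$, and $Z_3=O(h)$ in stage $0$ after time $x/20$.} Apply \eqref{eq:key} from the last zero of $Z_j$ before $t$. In stage $0$, such a zero exists by \eqref{eq:key}, because $z_3=o(x)$.

(ii) \emph{$Y_{j-1}$ increases by $O(h)$ in stage $j$.} We may take $j\ge1$. Put $i=j-1$, and let $t$ be the last zero of $Z_i$ in the stage; if there is none, there is nothing to prove. Let $\Delta$ denote increments over $[\tau_j,t]$, and put $l=t-\tau_j$. By \eqref{eq:key}, $\Delta Y_j\ge0.49\,l-O(h)$. The one-dimensional reflection formula for $Z_4$ gives $\Delta Y_4\le\Osc(X_4)+\Delta Y_i+\Delta Y_j$. Hence
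\[
0\ge\Delta Z_i\ge0.98\,\Delta Y_i+4.98\,\Delta Y_j-l-C\Osc(X)\ge0.98\,\Delta Y_i-O(h).
\]

(iii) \emph{$Z_4=O(h)$ at $\tau_1$ and $\tau_4$, and also at $\tau_2$ if $\varepsilon>0$.} These are the ends $t$ of the stages $j$ with $\sigma_j>0$. Let $s$ be the last zero of $Z_4$ in the stage, or the start of the stage if there is none. By \eqref{eq:key},
\[
Z_4(t)\le Z_4(s)+X_4(t)-X_4(s)-\sigma_j\big(Y_j(t)-Y_j(s)\big)\le Z_4(s)+Z_j(s)-c(t-s)+O(h).
\]
Since $Z_4(s)+Z_j(s)=o(x)$, we get $t-s=o(x)$. So $Z_4(s)=0$, and $Z_j(s)=O(h)$ by (i). This proves (iii).

We now follow $u_j\cdot\bar Z$ through stage $j$. By \eqref{eq:bar} and (ii), its increment is that of $u_j\cdot\bar X$, up to $O(h)$. At $\tau_j$, (i) gives
\[
(u_j-u_{j-1})\cdot\bar Z=3(\bar Z_{j-1}-\bar Z_j)=3(w_{j-1}-w_j)Z_4+O(h).
\]
Summing, and using (iii) at $\tau_1$, we obtain
\begin{equation}\label{eq:gain}
x'-x=M+3\delta\big(Z_4(\tau_3)-2Z_4(\tau_2)\big)+O(h),\qquad M=\sum_{j=0}^3u_j\cdot\big(\bar X(\tau_{j+1})-\bar X(\tau_j)\big).
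\end{equation}

Put $\mu(s,t)=\max_{s\le v\le t}(X_4(t)-X_4(v))$. By (ii), $Y_3$ increases by $O(h)$ on $[\tau_1,\tau_3]$, and $Y_1$ does so on $[\tau_2,\tau_3]$. The reflection formula and (iii) then give, up to $O(h)$,
\[
\big(Z_4(\tau_2),Z_4(\tau_3)\big)=\begin{cases}\big(\mu(\tau_1,\tau_2),\ \mu(\tau_1,\tau_3)\big),&\varepsilon=0,\\ \big(0,\ \mu(\tau_2,\tau_3)\big),&\varepsilon>0.\end{cases}
\]
In particular, $|x'-x|=O(x^{11/20})$. By (i), (iii) and the definition of $\tau_4$, we also have $Z(\tau_4)=x'\zeta+O(h)$.

We now take expectations. Optional stopping gives $\E M=0$ and $\E M^2=O(x)$, so $\E[M;\Omega_x]=o(1)$. For deterministic times, $\E\mu(s,t)=\sqrt{2\Gamma_{44}(t-s)/\pi}$. Replacing the $\tau_j$ by their approximations from \eqref{eq:times} changes $\mu$ by at most twice the modulus of continuity of $X_4$ on $[0,x]$ at distance $o(x)$. By Brownian scaling, this has mean $o(\sqrt x)$. Thus \eqref{eq:gain} gives
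\[
\E_z[x'-x;\Omega_x]=3\delta\sqrt{\frac{\Gamma_{44}x}{2\pi}}\,\big(c_\varepsilon+o(1)\big),\qquad c_0=\sqrt2-2,\quad c_\varepsilon=1\ \ (\varepsilon>0).
\]
Choose $\gamma$ small and then $x_0$ large. Then $\Omega_x$ implies success. The successful turns outside $\Omega_x$ contribute $O(x^{3/5-10})$ to the mean, and the lemma follows.
\end{proof}

\subsection{Recurrence and transience}

\begin{proposition}\label{pro:srbm}
Let $\eta=0$ and let $\Gamma$ be positive definite. For $\varepsilon=0$, the SRBM is positive recurrent and has a stationary distribution. For small $\varepsilon>0$, it has no stationary distribution.
\end{proposition}

\begin{proof}
We use two general facts. First, $\|Z\|_t\le|z|+C(t+\|X\|_t)$ by \eqref{eq:osc}. Second, the SRBM spends no time on the boundary and is a nondegenerate Brownian motion inside. So it can reach every nonempty open set from every state, and any stationary distribution charges every such set.

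Let $\varepsilon=0$. Put $V(z)=x(z)^2$ on $\mathcal C$ and $V(z)=K|z|^2$ elsewhere, with $K$ large. For large $z\in\mathcal C$, take $\tau=\tau_4$. A successful turn then ends in $\mathcal C$. By Lemma~\ref{lem:turn} and the first fact,
\[
\E_zV(Z(\tau))\le x^2-2cx^{3/2}+O(x^{6/5}).
\]

For large $z\notin\mathcal C$, let $\tau$ be the first time at which $Z\in\mathcal C$ or $|Z|\le|z|/2$, capped at $C|z|$. By Lemma~\ref{lem:paths} and compactness, with probability tending to one as $|z|\to\infty$, the cap is not reached and $|Z(\tau)|\le C'|z|$. Here $C'$ does not depend on $K$. For large $K$, we have $V(Z(\tau))\le K|z|^2/4$ on this event. By the first fact, $V(Z(\tau))/|z|^2$ is uniformly integrable. Hence $\E_zV(Z(\tau))\le V(z)/3$ for large $|z|$.

In both cases $\tau=O(|z|)$. So there is $a$ such that
\[
\E_z\big[V(Z(\tau))+\tau+1\big]\le V(z),\qquad|z|>a.
\]
Iterating, the ball $\{|z|\le a\}$ is hit in mean time at most $V(z)\le C|z|^2$. By the first fact, successive visits to this ball, spaced at least one time unit apart, have bounded mean spacing. By the second fact, the Feller property and compactness, each visit leads to a given neighborhood of $0$ within a bounded time with probability bounded below. This proves positive recurrence. The process also spends a positive fraction of time in a bounded set. So the Krylov--Bogoliubov argument gives a stationary distribution.

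Now let $\varepsilon>0$, and let $a\ge x_0$ be large. Start in $\mathcal C$ with size at least $2a$ and perform successive turns. Let $\varsigma_i$ be the size after $i$ turns. Stop when a turn fails or the size falls below $a$. Put $f_i=1/\varsigma_i$ before stopping and $f_i=1/a$ afterwards. On a successful turn,
\[
1/x'\le1/x-(x'-x)/x^2+2x^{-9/5}.
\]
By Lemma~\ref{lem:turn}, the conditional mean of $f_{i+1}$ is therefore at most $f_i-c\varsigma_i^{-3/2}$ before stopping. So $(f_i)$ is a nonnegative supermartingale, and we stop with probability at most $1/2$. If we never stop, then $\sum_i\varsigma_i^{-3/2}<\infty$ almost surely, and hence $|Z(t)|\to\infty$.

This has probability at least $1/2$ from a nonempty open set of initial states. A stationary distribution would charge that set, but a stationary process cannot tend to infinity with positive probability.
\end{proof}

For $\varepsilon=\eta=0$, Lemma~\ref{lem:paths} and Proposition~\ref{pro:srbm} give the positive recurrent four-dimensional SRBM with a periodic fluid path announced in the introduction.

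\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\eta>0$. By Lemmas~\ref{lem:real} and \ref{lem:paths} and Theorem~\ref{thm:fluid}(b), the network $\mathcal N(\varepsilon,\eta,r)$ is positive recurrent for all small $r$.

Fix a small $\varepsilon>0$. Choose $\eta_i\downarrow0$, and then $r_i\downarrow0$, so that each $\mathcal N(\varepsilon,\eta_i,r_i)$ is positive recurrent. This sequence satisfies Assumption~\ref{a:ht}, with the limit data of $(\varepsilon,0)$. It satisfies Assumption~\ref{a:ssc} by Theorem~\ref{thm:fluid}(a). By Proposition~\ref{pro:srbm} and Theorem~\ref{thm:main}(b), $r_i|Z^{(r_i)}|\to\infty$ in probability.

Hence, for each large $k$, we can pick a positive recurrent network $\mathcal N(1/k,\eta_k,r_k)$ with $\eta_k,r_k\le1/k$, with $r_k$ decreasing, and with
\[
\Prob\big(r_k|Z^{(r_k)}|\le k\big)\le1/k.
\]
This diagonal sequence has the limit data of $\varepsilon=\eta=0$. It satisfies Assumptions~\ref{a:mom}--\ref{a:R}, again by Lemma~\ref{lem:real} and Theorem~\ref{thm:fluid}(a). By Proposition~\ref{pro:srbm}, its SRBM is positive recurrent and has a stationary distribution.
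\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:tight}}\label{app:tight}

The transpose of a completely-$\cS$ matrix is completely-$\cS$ \cite{RW}. So for each nonempty index set $U$ there is $a_U>0$ with $a_U^TR_{UU}>0$. Define
\[
\mathcal V=\{v=R(y-b):\ y\ge0,\ y\ne b,\ y_jv_j=0\text{ for all }j\}.
\]
If $U$ is the support of such a $y$, then $R_{UU}y_U=(Rb)_U$, so $y$ is bounded. No such $y$ is close to $b$, since $y>0$ forces $v=0$ and hence $y=b$. Thus $\mathcal V$ is compact and does not contain $0$.

Suppose that $0=\sum_i\pi_iv^i$ is a convex combination of points $v^i=R(y^i-b)\in\mathcal V$. Then $\sum_i\pi_iy^i=b$. Let $U_i=\{j:v^i_j=0\}$. This is a proper subset of $\{1,\dots,J\}$ that contains the support of $y^i$. The numbers
\[
x_F=\sum_i\pi_i1(F\subset U_i),\qquad x_F^{(j)}=\sum_i\pi_i\frac{y^i_j}{b_j}1(F\subset U_i)
\]
lie in $[0,1]$, are nonincreasing in $F$ and satisfy \eqref{eq:tight}. But $x_{\{1,\dots,J\}}=0$, contrary to tightness. By separation, there is a vector $h$ with $h\cdot v\le-1$ on $\mathcal V$.

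We show that $h>0$. Suppose that $h_i\le0$ for some $i$. Put $\sigma_j=1$ if $h_j>0$ and $\sigma_j=-1$ otherwise. For $s\in[0,1]$, define
\[
\Psi_s(x)=\big((1-s)R+sI\big)x^+-\diag(\sigma)x^-,\qquad x\in\R^J.
\]
If $x^+$ has nonempty support $U$, then $a_U^T\Psi_s(x)_U>0$. Hence $\Psi_s(x)\neq0$ for all $x\ne0$. By positive homogeneity, $(\Psi_s)$ is a proper homotopy. The $i$th coordinate of $\Psi_1(x)$ is $|x_i|$, so $\Psi_1$ is not onto. Therefore $\Psi_0$ has Brouwer degree zero.

The equation $\Psi_0(x)=Rb$ has the solution $x=b$, with local degree $\pm1$. So it has another solution $x$. Then $y=x^+\neq b$, and $v=R(y-b)=\diag(\sigma)x^-$ belongs to $\mathcal V$. But $h\cdot v=\sum_j|h_j|x_j^-\ge0$, a contradiction.

Fluid paths are Lipschitz by \eqref{eq:osc}. At almost every time, $\dot y_j\dot z_j=0$ for all $j$. If $z\neq0$, then some $\dot y_j$ is zero, so $\dot z\in\mathcal V$. Thus $h\cdot z$ decreases at rate at least one while $z\ne0$, and $(R,b)$ is attracting. \qed

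\section{Proof of Corollary~\ref{cor:three}}\label{app:three}

By Theorem~\ref{thm:main}, it suffices to show that the SRBM has no stationary distribution when $(R,b)$ is not attracting. For $J\le2$ there is nothing to prove, since $R$ is then tight \cite{DJM}. Let $J=3$.

The linear complementarity problem $y\ge0$, $v=R(y-b)\ge0$, $y\cdot v=0$ has only the solution $y=b$. Indeed, $y=b+Qv>0$ forces $v=0$. By the theorem of El Kharroubi, Ben Tahar and Yaacoubi, as stated in \cite[Theorem 2]{BDH}, attraction can then fail only if the fluid paths spiral on the boundary with gain at least one per cycle. In that case we can rescale so that the drift is $-e$ and $R_{jj}=1$. By \cite[Lemma 2 and (5.8)]{BDH}, there is then $u>0$ with $u\cdot e=1$ and $u^TR\ge e^T$.

Put $\kappa(z)=\max_j(u-e_j)\cdot z\ge0$. The maximum is attained at a smallest coordinate of $z$; let $j(t)$ be the first such index for $Z(t)$. The regulator $Y_j$ does not charge the times at which a second coordinate is zero \cite{RW}. So $j(t)=j$ for $dY_j$-almost every $t$. Also $(u-e_j)\cdot e=0$ and $(u-e_j)\cdot Re_j\ge0$. Tanaka's formula now gives
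\[
\kappa(Z(t))\ge M(t):=\int_0^t(u-e_{j(s)})\cdot dX(s).
\]
This martingale has $ct\le\langle M\rangle_t\le Ct$. Its second and fourth moments therefore give $\Prob(M(t)>c\sqrt t)\ge c$ for all $t>0$. So the laws of $Z(t)$ are not tight for any initial distribution, and none is stationary. \qed

\end{document}
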